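\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diam}{diam}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}
\begin{center}
{\bf\Large Hyperbolic groups with logarithmic and\\[2pt]
polylogarithmic separation profiles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the hyperbolic groups with logarithmic separation profile, answering a question of Hume and Mackay. More generally, we attach to every hyperbolic group a height $h\in\{0,1,2,\ldots,\infty\}$, which counts layers of hanging surfaces. The profile is $(\log r)^{h+o(1)}$ if $h$ is finite, and at least $\exp(c\sqrt{\log r})$ otherwise. For a family of locally symmetric reflection groups $W_n$, $n\ge4$, we show that the profile is comparable to $\sqrt{\log r}\,\exp\sqrt{2\log(n-2)\log r}$. The boundaries of these groups have well spread local cut points, so that property does not characterise logarithmic separation.
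\end{abstract}

\tableofcontents

\section{Introduction}\label{INT}

This paper determines which hyperbolic groups have a logarithmic separation profile and, more generally, which have a polylogarithmic one. The separation profile $\sep_G(r)$ of Benjamini, Schramm and Tim\'ar \cite{BST} is the number of vertices that must be deleted, in the worst case, to break a subgraph of the Cayley graph with at most $r$ vertices into pieces of at most half its size. It is monotone under regular maps, a class which includes coarse embeddings and inclusions of finitely generated subgroups.

The profile of a hyperbolic group is bounded if the group is virtually free. Otherwise it is at least $\log r$, the profile of the hyperbolic plane \cite{BST,HM20}. Lazarovich and Le Coz \cite{LLC} proved that a non-elementary hyperbolic group with logarithmic profile is virtually Fuchsian or splits over a finite or two-ended subgroup. They also found a group of conformal dimension one with superlogarithmic profile. Hume and Mackay \cite{HM25}, and independently Bensaid, Genevois and Tessera \cite{BGT}, showed that in all other cases the profile is at least a power of $r$. As for upper bounds, the profile is logarithmic for one-ended groups whose JSJ decomposition has only hanging and cylindrical vertices \cite{HM25}, and at most logarithmic for hyperbolic planar graphs \cite{MM}.

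What happens in the presence of rigid vertices was left open. In \cite[Question~1.16]{HM25}, Hume and Mackay ask for a classification of the hyperbolic groups with $\sep_G(r)\simeq\log r$. They also ask whether these are the groups whose boundaries have the property WS (well spread local cut points) of Carrasco Piaggio \cite{CP}. We answer both questions.

A rough picture comes from a hyperbolic disc of radius $R$, whose area is about $e^R$. It can be cut along two radii, and nothing much cheaper works, since a cut has to meet about $R$ concentric circles. Now attach surfaces along a periodic family of mutually crossing geodesics. A radius crosses about $R$ of these geodesics, and each crossing offers a detour around the cut. To block the detours, the cut must send out about $R$ new rays, at a total cost of about $R^2$. It could avoid crossings by running along the attaching geodesics, but these are so few that we can afford to make them very long. So every new layer of surfaces should multiply the profile by about $\log r$.

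Our way of producing detours has a loose parallel in the work of Kigami and Ota \cite{KO} on self-similar sets in which neighbouring cells are mirror images of each other. They establish a ``knight move'' estimate by copying a path from cell to cell with the local symmetries. The copies join up along the shared sides, and no place is used too often. Here the cells are the pieces of a splitting of the group, and the shared sides are the lines along which it splits. In a general hyperbolic group, the copies are moved by group elements (Lemma~\ref{detour}). In reflection groups, true mirror copies, an idea adapted from \cite{KO}, give a sharp result (Section~\ref{PRF}). No theorem of \cite{KO} is used.

The classification is easiest to state in the absence of torsion.

\begin{Th}[= Corollary~\ref{logcor}-(2)]
A torsion-free hyperbolic group satisfies $\sep_G(r)\lesssim\log r$ if and only if it is the fundamental group of a finite graph with compact surfaces of negative Euler characteristic attached along their boundaries, each boundary circle being mapped to an essential loop.
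\end{Th}

In general, we delete the hanging vertices of the JSJ decomposition, split what remains over finite groups, and repeat. The \emph{height} $h(G)$ is the number of rounds needed to reach virtually free groups; see Definition~\ref{height}.

\begin{Th}[= Theorem~\ref{main}]
Let $G$ be a hyperbolic group of height $h\ge1$. If $h<\infty$, then
\[
\frac{(\log r)^h}{(\log\log r)^{h-1}}\lesssim\sep_G(r)\lesssim(\log r)^h .
\]
If $h=\infty$, then $\sep_G(r)\gtrsim\exp(c\sqrt{\log r})$ for some $c>0$.
\end{Th}

Every value of $h$ occurs. For $2\le h<\infty$ we do not decide whether the factor involving $\log\log r$ is needed. The bound for $h=\infty$ is optimal up to the value of $c$, by the next result, which also gives a negative answer to the question about WS.

\begin{Th}[= Theorem~\ref{exact} and Proposition~\ref{WS}]
For $n\ge4$, let $W_n$ be the right-angled Coxeter group of the barycentric subdivision of the complete graph on $n$ vertices. Then $\partial W_n$ has the property WS, and
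\[
\sep_{W_n}(r)\simeq\sqrt{\log r}\,\exp\sqrt{2\log(n-2)\log r}.
\]
\end{Th}

Several ingredients have close relatives elsewhere. Cutting hanging pieces along rays extends the logarithmic upper bounds of \cite{BST,HM25}. Connectivity of annuli in the boundary was exploited by Mackay \cite{Mac}, and the difficulty of cutting thickened spheres in \cite{BGT}. Trading distance along an edge group against size beyond it resembles the deformation of metrics in \cite{CM}. The use of pivotal sets in Lemma~\ref{block} is borrowed from percolation, and the volume count in Section~\ref{PRF} is a form of Mahler's partition problem \cite{dB}.

The sections are arranged as follows. Section~\ref{SEP} recalls separation profiles, and Section~\ref{HGT} defines the height. Section~\ref{ONE} states the general results and gives examples. They rest on two theorems, an upper bound in Section~\ref{FBT} and a lower bound in Section~\ref{SBT}, and are proved in Section~\ref{PMT}. The groups $W_n$ are introduced in Section~\ref{TWO}, and their profiles are computed in Section~\ref{PRF}.

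\section{Separation profiles and balanced cuts}\label{SEP}

In this section we fix the terminology and list the known facts about cuts that will be needed. We write $f\lesssim g$ if $f(r)\le Cg(Cr)+C$ for some $C$ and all large $r$, and $f\simeq g$ if $f\lesssim g\lesssim f$. The number of vertices of a graph $A$ is $|A|$. The value of a constant $C$ may change from line to line.

\begin{Def}\label{sepdef}
Let $\mu$ be a finite measure on the vertices of a finite graph $A$. A set $S$ of vertices is a \emph{$\mu$-cut} if every component of $A-S$ has mass at most $\mu(A)/2$. Let $\cut(A)$ be the least size of a cut for the counting measure. Let $\cut^*(A)$ be the least $m$ such that every $\mu$ has a $\mu$-cut of size at most $m$. For a graph $X$ of bounded degree, $\sep_X(r)$ and $\sep^*_X(r)$ are the maxima of $\cut(A)$ and $\cut^*(A)$ over the subgraphs $A$ with $|A|\le r$. The profile of a group is that of a Cayley graph.
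\end{Def}

A map between graphs is \emph{regular} if it is Lipschitz and its fibres have bounded size. We use the following facts.
\begin{itemize}
\item[(P1)] If there is a regular map $X\to Y$, then $\sep_X\lesssim\sep_Y$. In particular, the profile is a quasi-isometry invariant \cite{BST}.
\item[(P2)] Trees have bounded profile, and $\sep_{\HH^2}(r)\simeq\log r$ \cite{BST}.
\item[(P3)] $\sep_X\le\sep^*_X\le15\sep_X+1$. Indeed, $\cut^*(A)$ is at most the treewidth of $A$ plus one \cite{RS}, and the treewidth is at most $15\max_{A'\subseteq A}\cut(A')$ \cite{DN}.
\item[(P4)] A finitely supported measure on a tree has a \emph{centroid}, that is, a vertex such that each component of its complement carries at most half of the mass.
\end{itemize}

\section{Hanging vertices, cores and height}\label{HGT}

In this section we define the height. Groups act on trees without inversions and with finite quotient. The stabiliser of a vertex or an edge $x$ is $G_x$. A group is called \emph{Fuchsian} if it acts properly and cocompactly by isometries on $\HH^2$. A finite kernel is allowed in such actions. The boundary of a quasiconvex subgroup is identified with its limit set.

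\begin{Def}\label{hanging}
A vertex $v$ of a $G$-tree is \emph{hanging} if $G_v$ is non-elementary and acts properly and cocompactly by isometries on a closed convex set $C_v\subsetneq\HH^2$ bounded by geodesics, and the boundary geodesics are in equivariant bijection with the edges at $v$.
\end{Def}

The following is part of Bowditch's description of the JSJ decomposition in terms of cut pairs \cite[Section~5, in particular Theorem~5.28]{Bow}; see also \cite{PS}.

\begin{Th}\label{JSJ}
Let $G$ be a one-ended hyperbolic group which is not Fuchsian. Then $G$ acts on a canonical tree with two-ended edge stabilisers, the JSJ tree. It has an invariant set of pairwise non-adjacent hanging vertices with the following property. If a pair $\{\xi,\eta\}$ disconnects $\partial G$, then it equals $\partial G_e$ for an edge $e$, or is contained in $\partial G_v$ for one of these hanging vertices $v$.
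\end{Th}

By the hanging vertices of the JSJ tree we always mean this set, the vertices of type (2) in \cite{Bow}.

\begin{Def}\label{core}
Delete from the JSJ tree the hanging vertices and the edges at them. The stabilisers of the remaining components are the \emph{cores} of $G$. If there is no hanging vertex, $G$ is its own core. A Fuchsian group has no core.
\end{Def}

Collapsing these components gives a $G$-tree in which every edge joins a hanging vertex to a vertex stabilised by a core. Cores are quasiconvex, being vertex groups of a splitting over two-ended subgroups \cite[Proposition~1.2]{Bow}.

\begin{Lem}\label{corepair}
If $H$ is a core of $G$ and $\{\xi,\eta\}\subseteq\partial H$ disconnects $\partial G$, then $\{\xi,\eta\}=\partial G_e$ for an edge $e$ of the JSJ tree.
\end{Lem}

\begin{proof}
By Theorem~\ref{JSJ} we may assume that $\xi,\eta\in\partial G_v$ with $v$ hanging. Quasiconvexity gives $\partial H\cap\partial G_v=\partial(H\cap G_v)$ \cite{GMRS}. The group $H\cap G_v$ fixes an edge $e$ at $v$, and $\partial G_e$ has two points.
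\end{proof}

A hyperbolic group splits over finite subgroups with vertex groups that are finite or one-ended \cite{Dun}. The latter are its \emph{one-ended factors}. They are quasiconvex and unique up to conjugacy, and there are none exactly when the group is virtually free.

\begin{Def}\label{height}
A \emph{chain} in a hyperbolic group $G$ is a sequence $(G_0,\ldots,G_q)$ in which $G_0$ is a one-ended factor of $G$ and each $G_{i+1}$ is a one-ended factor of a core of $G_i$. Repetitions are allowed. The \emph{height} $h(G)$ is the supremum of $q+1$ over all chains, and is $0$ if there is no chain.
\end{Def}

Thus $h(G)=0$ if and only if $G$ is virtually free. The height of a group is the largest height of a one-ended factor. A Fuchsian group has height $1$, and the height of any other one-ended group is one more than the largest height of a core.

\begin{Lem}\label{stuck}
If $h(G)=\infty$, then $G$ has a one-ended quasiconvex subgroup which is its own core.
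\end{Lem}

\begin{proof}
Let $\beta$ denote the first $\ell^2$-Betti number. We refer to \cite[Chapters~6 and 7]{Luck} for its properties. Suppose that an infinite group $H$ is the fundamental group of a finite graph of groups with finite or two-ended edge groups. The Mayer--Vietoris sequence gives
\[
\beta(H)=\sum_v\Big(\beta(H_v)-\frac1{|H_v|}\Big)+\sum_e\frac1{|H_e|}.
\]
Fix a vertex $w$ with $H_w$ infinite. Match every other vertex with its edge towards $w$ in a maximal subtree. This shows that $\beta(H)\ge\sum_v\beta(H_v)$.

Let $N$ be a common multiple of the orders of the finite subgroups of $G$. A hanging vertex group is virtually free and non-elementary. Its $\beta$ is therefore minus its Euler characteristic, which is a positive multiple of $1/N$. Hence in any chain, $\beta(G_{i+1})\le\beta(G_i)-1/N$ whenever the JSJ tree of $G_i$ has a hanging vertex. Since $0\le\beta(G_i)\le\beta(G)<\infty$, in a long chain some $G_i$ with $i<q$ has no hanging vertex.
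\end{proof}

\section{Separation of hyperbolic groups I: the role of the height}\label{ONE}

This section contains the general results. Their proofs are given in Section~\ref{PMT}.

\begin{Th}\label{main}
Let $G$ be a hyperbolic group and let $h=h(G)$.\\
{\rm(1)} If $h=0$, then $\sep_G$ is bounded.\\
{\rm(2)} If $1\le h<\infty$, then $(\log r)^h/(\log\log r)^{h-1}\lesssim\sep_G(r)\lesssim(\log r)^h$.\\
{\rm(3)} If $h=\infty$, then $\sep_G(r)\gtrsim\exp(c\sqrt{\log r})$ for some $c>0$.
\end{Th}

Together with (P1), this immediately gives the following.

\begin{Cor}\label{mono}
If there is a regular map $G\to G'$ between hyperbolic groups, then $h(G)\le h(G')$. This applies in particular to any hyperbolic subgroup $G$ of $G'$.
\end{Cor}

The next corollary is the classification asked for in \cite{HM25}.

\begin{Cor}\label{logcor}
Let $G$ be a hyperbolic group.\\
{\rm(1)} $\sep_G(r)\lesssim\log r$ if and only if every one-ended factor of $G$ is Fuchsian or has only virtually free cores. In that case $\sep_G(r)\simeq\log r$ unless $G$ is virtually free. In every other case, $\sep_G(r)\gtrsim(\log r)^2/\log\log r$.\\
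{\rm(2)} Suppose that $G$ is torsion-free. Then $\sep_G(r)\lesssim\log r$ if and only if $G$ is the fundamental group of a connected space obtained as follows. Take a finite graph, possibly disconnected, and attach finitely many compact surfaces with non-empty boundary and negative Euler characteristic, mapping each boundary circle to an essential loop.
\end{Cor}

\begin{Ex}[Groups of every finite height]\label{tower}
Let $\Gamma_1$ be a pentagon. Obtain $\Gamma_{k+1}$ from $\Gamma_k$ by joining each pair of non-adjacent vertices by a new path of length three. These graphs have girth at least five, and are not separated by a vertex or by a closed edge. So their right-angled Coxeter groups $H_k$ are hyperbolic and one-ended \cite{Dav}. We show by induction that $h(H_k)=k$. The group $H_1$ is Fuchsian, and $H_k$ is not Fuchsian for $k\ge2$.

The group $H_{k+1}$ is a star of groups with centre $H_k$. There is one leaf for each new path, with edge group $\langle s,t\rangle$ generated by the endpoints of the path. The leaf group is generated by the reflections in four sides of a right-angled pentagon, so the leaf is hanging. Theorem~\ref{upper} below gives $\sep_{H_{k+1}}(r)\lesssim(\log r)^{k+1}$, and therefore $h(H_{k+1})\le k+1$.

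Each such $\partial\langle s,t\rangle$ disconnects $\partial H_{k+1}$. By Theorem~\ref{JSJ}, a power of $st$, and hence $st$ itself, fixes a vertex of the JSJ tree. The generators of $H_k$ and their other pairwise products have finite order. By Serre's lemma \cite[Section~I.6.5]{Ser}, $H_k$ fixes a vertex. This vertex is not hanging, because $H_k$ is not virtually free. So $H_k$ lies in a core, and Corollary~\ref{mono} gives $h(H_{k+1})\ge k+1$.
\end{Ex}

\section{First backbone theorem: cutting through surfaces}\label{FBT}

In this section we show that one layer of surfaces costs at most one factor of $\log r$.

\begin{Th}\label{upper}
Let a finitely generated group $G$ act on a tree $T$ with finitely generated vertex stabilisers.\\
{\rm(1)} If the edge stabilisers are finite, then $\sep_G\lesssim\max_u\sep_{G_u}$.\\
{\rm(2)} Suppose that the vertices are divided into invariant classes $T^0$ and $T^1$, that every edge joins $T^0$ to $T^1$, and that the vertices in $T^1$ are hanging. Then
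\[
\sep_G(r)\lesssim\log r\cdot\max_{u\in T^0}\sep_{G_u}(r).
\]
\end{Th}

\begin{proof}[Proof of (2)]
We first build a graph $X$ quasi-isometric to $G$. For $u\in T^0$, let $X_u$ be a Cayley graph of $G_u$. For $v\in T^1$, let $X_v\subseteq C_v$ be the set of points with more than one nearest boundary geodesic. It is a locally finite planar tree whose vertices have degree at least three. Each component of $C_v\setminus X_v$, called a face, contains one boundary geodesic. So it corresponds to an edge $e$ of $T$, and it is bounded in $X_v$ by a line $\lambda_e$ on which $G_e$ acts cocompactly.

Make these choices equivariantly. For each edge $e=uv$, join every vertex of $\lambda_e$ to at least one vertex of $X_u$, using finitely many $G$-orbits of edges. Then $G$ acts properly and cocompactly on the resulting connected graph $X$. There is $L\geq1$ such that the neighbours in $X_u$ of two equal or adjacent vertices of $\lambda_e$ are within distance $L$ in $X_u$. Let $X_u^L$ be the graph obtained from $X_u$ by joining all vertices within distance $L$.

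Let $A\subseteq X$ be a subgraph with $|A|\le r$, and let $\mu$ be a probability measure on $A$. Put $m=\log r\cdot\max_{u\in T^0}\sep^*_{X_u^L}(r)$.

\smallskip\noindent
{\bf Claim.} For each $u\in T^0$ there is $S_u\subseteq A$ with $|S_u|\le Cm$ such that every component of $A-S_u$ has mass at most $1/2$ or is disjoint from $X_u$.

\smallskip\noindent
Proof of Claim. Let $e=uv$ be an edge of $T$, and write $\lambda_e=(t_i)_{i\in\mathbb Z}$. Choose a ray $\rho_i$ in $X_v$ which starts at $t_i$ and leaves $\lambda_e$ at once. At each later vertex, let it enter a branch containing at most half of the vertices of $A$ that lie ahead. Then $|\rho_i\cap A|\le2+\log_2r$.

By planarity, every face other than that of $e$ lies between two consecutive rays. Let $\Sigma_i$ consist of the vertices of $X_v$ strictly between $\rho_i$ and $\rho_{i+1}$, together with the components of $X-X_v$ attached along the faces between these rays. The sets $\rho_i$ and $\Sigma_i$ partition the component of $X-X_u$ that contains $X_v$. Every neighbour of $\Sigma_i$ outside $\Sigma_i$ lies on $\rho_i\cup\rho_{i+1}$.

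Choose a neighbour $x_i\in X_u$ of $t_i$, and set $\pi=x_i$ on $\rho_i\cup\Sigma_i$. Do this for all edges $e$ at $u$, and let $\pi$ be the identity on $X_u$. Then $\pi$ sends adjacent vertices of $X$ to equal or adjacent vertices of $X_u^L$. Let $S'$ be a smallest $\pi_*\mu$-cut of the subgraph of $X_u^L$ induced on $\pi(A)$. Define
\[
S_u=A\cap\Big(S'\cup\bigcup_{(e,i):\,x_i\in S'}(\rho_i\cup\rho_{i+1})\Big).
\]
A vertex of $X_u$ equals $x_i$ for boundedly many pairs $(e,i)$, so $|S_u|\le Cm$. If a component of $A-S_u$ meets $\pi^{-1}(S')$, it is contained in some $\Sigma_i$. Otherwise it projects into one component of $\pi(A)-S'$, and so has mass at most $1/2$. This proves the claim.

\smallskip
Push $\mu$ forward to $T$ and take a centroid. If the centroid is $u\in T^0$, then $S_u$ is a $\mu$-cut.

Suppose that the centroid is $v\in T^1$. Move the mass of each component of $X-X_v$ to some vertex of the line along which it is attached. Let $x$ be a centroid of the resulting measure on $X_v$. Let $u_1,\ldots,u_k$ be the neighbours of $v$ corresponding to the lines through $x$; their number is bounded. Put $S=(\{x\}\cap A)\cup\bigcup_jS_{u_j}$.

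Suppose that a component $D$ of $A-S$ has mass greater than $1/2$. By the claim, $D$ lies in a component of $X-X_{u_j}$ for each $j$. This must be the component containing $X_v$, since $v$ is a centroid. So $D$ avoids $x$ and everything attached along the lines through $x$. It is therefore contained in a single branch of $X_v-x$ together with the parts attached along lines inside that branch. This contradicts the choice of $x$. Hence $S$ is a $\mu$-cut, and (P1) and (P3) finish the proof.
\end{proof}

\begin{proof}[Proof of (1)]
Build $X$ from Cayley graphs $X_u$, now joining adjacent ones by finitely many edges. For some $L$, the neighbours in $X_u$ of any component of $X-X_u$ have diameter at most $L$. Let $u$ be a centroid, and let $\pi$ send each such component to one of its neighbours in $X_u$. Take $S'$ as above, and let $S$ consist of the vertices of $A\cap X_u$ within distance $L$ of $S'$. A component of $A-S$ either lies in a component of $X-X_u$ or projects into a component of $\pi(A)-S'$. So $S$ is a $\mu$-cut with $|S|\le C|S'|$.
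\end{proof}

\section{Second backbone theorem: counting detours}\label{SBT}

Throughout this section, $(G_0,\ldots,G_q)$ is a chain, $Z_i=\partial G_i$ and $Z=Z_0$. Let $d$ be a visual metric on $Z$ of diameter at most $1$. The space $Z$ is doubling. Each $Z_i$ is connected and locally path-connected, since $G_i$ is one-ended \cite{BM,Swa}.

For $n\ge0$, let $V_n$ be a maximal $2^{-n}$-separated subset of $Z$. Let $X$ be the graph whose vertices are the pairs $(x,n)$ with $x\in V_n$. Two vertices $(x,n)$ and $(y,n')$ are adjacent if $|n-n'|\le1$ and $d(x,y)\le2(2^{-n}+2^{-n'})$. This graph has bounded degree and is quasi-isometric to $G_0$ \cite{BS,BP}. We call $n$ the \emph{level} of $(x,n)$. For $z\in Z$, fix a vertex $v(z,n)=(x,n)$ with $d(x,z)<2^{-n}$.

\begin{Th}\label{lower}
There is $C$ such that, for all integers $m,R\ge1$ and $K\ge0$,
\[
2m<R\binom Kq\quad\Longrightarrow\quad\sep^*_X\big((Cm)^{2K+2}C^R\big)>m.
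\]
If $G_0=\cdots=G_q$, then $C$ does not depend on $q$.
\end{Th}

The proof occupies the rest of the section. All constants below depend only on the distinct groups $G_i$ and pairs $(G_i,G_{i+1})$ that occur in the chain, which gives the last assertion. We begin with a standard way of magnifying the boundary.

\begin{Lem}\label{zoom}
For $z\in Z_i$ and $s\in(0,1]$ there is $g\in G_i$ such that
\begin{equation}\label{eqzoom}
d(gx,gy)\asymp\frac{s\,d(x,y)}{(d(x,z)+s)(d(y,z)+s)}\qquad(x,y\in Z),
\end{equation}
with constants independent of $z$ and $s$.
\end{Lem}

\begin{proof}
We have $d(x,y)\asymp e^{-\varepsilon(x|y)_1}$ for some $\varepsilon>0$. Put $t=\varepsilon^{-1}\log(1/s)$. By quasiconvexity, some $w\in G_i$ is within bounded distance of the point at distance $t$ on a ray from $1$ to $z$. Up to bounded errors,
\[
(x|y)_w=(x|y)_1+t-(x|w)_1-(y|w)_1,\qquad(x|w)_1=\min\{(x|z)_1,t\}.
\]
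Take $g=w^{-1}$.
\end{proof}

\begin{Def}\label{special}
A \emph{special pair} is a $G_0$-translate of the boundary of an edge stabiliser of the JSJ tree of some $G_i$ with $i<q$. Two special pairs are equal or disjoint. If $\{c,c'\}$ is a special pair, we call $c$ a \emph{special point} and put $\tau(c)=d(c,c')$.

Let $\Lambda\ge1$. A scale $s>0$ is \emph{$\Lambda$-good} at $z\in Z$ if the following holds for every $i<q$ with $z\in Z_{i+1}$. Any two points of $Z_i$ at distance $s$ from $z$ are joined by a path in
\[
\{x\in Z_i\mid s/\Lambda\le d(x,z)\le\Lambda s\}.
\]
\end{Def}

\begin{Lem}\label{sparse}
There is $M_0\ge1$ such that $d(b,c)\ge\min\{\tau(b),\tau(c)\}/M_0$ for all distinct special points $b$ and $c$.
\end{Lem}

\begin{proof}
There are finitely many orbits of special pairs, and each pair consists of the endpoints of a periodic axis. So for every $\delta>0$, only finitely many special points satisfy $\tau\ge\delta$. Let $s=\min\{\tau(b),\tau(c)\}$, and assume that $d(b,c)\le s$. Take $g\in G_0$ from Lemma~\ref{zoom} for $(c,s)$. By \eqref{eqzoom}, $\tau(gb)$ and $\tau(gc)$ are bounded below by a positive constant. Hence $gb$ and $gc$ are distinct points of a fixed finite set, and $C^{-1}\le d(gb,gc)\le Cd(b,c)/s$.
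\end{proof}

The next lemma loosely resembles a knight move. Away from special points, a detour around $z$ is obtained as a copy of a path of unit size.

\begin{Lem}\label{detour}
For every $M$ there are $\Lambda\geq1$ and $t_0>0$ with the following property. If $s\le t_0$ is not $\Lambda$-good at $z$, then there is a special point $c$ with $d(z,c)\le s/M$ and $\tau(c)\ge Ms$.
\end{Lem}

\begin{proof}
Suppose not. Then there are an index $i$, points $z_n\in Z_{i+1}$ and scales $s_n\to0$ for which no such $c$ exists. Moreover, there are $x_n,y_n\in Z_i$ at distance $s_n$ from $z_n$ which are not joined by a path in $Z_i\cap\{1/n\le\rho_n\le n\}$, where $\rho_n(x)=d(x,z_n)/s_n$.

Choose $z_n'\in Z_{i+1}$ with $d(z_n,z_n')\ge\frac12\diam Z_{i+1}$. Take $g_n\in G_{i+1}$ from Lemma~\ref{zoom} for $(z_n,s_n)$. Passing to a subsequence, we may assume that
\[
g_nz_n\to\xi,\qquad g_nz_n'\to\eta,\qquad g_nx_n\to x,\qquad g_ny_n\to y.
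\]
By \eqref{eqzoom}, for points $w_n\in Z$ and along any subsequence,
\begin{equation}\label{eqends}
g_nw_n\to\xi\iff\rho_n(w_n)\to0,\qquad g_nw_n\to\eta\iff\rho_n(w_n)\to\infty.
\end{equation}
In particular, $\xi$ and $\eta$ are distinct points of $Z_{i+1}$, and $x,y\in Z_i\setminus\{\xi,\eta\}$.

Suppose that $Z_i\setminus\{\xi,\eta\}$ is connected. By local path-connectedness, it has a compact subset $E$ in which $g_nx_n$ and $g_ny_n$ are joined by a path for all large $n$. By \eqref{eqends}, $\rho_n$ is bounded above and away from zero on $g_n^{-1}E$, uniformly for large $n$. This contradicts the choice of $x_n$ and $y_n$.

So $\{\xi,\eta\}$ disconnects $Z_i$, and it is a special pair by Lemma~\ref{corepair}. Then $c_n=g_n^{-1}\xi$ is a special point, and \eqref{eqends} gives $d(z_n,c_n)/s_n\to0$ and $\tau(c_n)/s_n\to\infty$. This is again a contradiction.
\end{proof}

From now on $M=3M_0$, the constants $\Lambda$ and $t_0\le1$ are those of Lemma~\ref{detour}, and ``good'' means $\Lambda$-good. Let $E_t$ be the set of special points with $\tau\ge Mt$. It is $3t$-separated by Lemma~\ref{sparse}.

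\begin{Lem}\label{goodscale}
If $t\le t_0$ and $z\notin E_t$, then $s=\min\{t,d(z,E_t)\}$ is good at $z$.
\end{Lem}

\begin{proof}
Otherwise there is a special point $b$ with $d(z,b)\le s/M$ and $\tau(b)\ge Ms$. If $s=t$, then $b\in E_t$ and $d(z,E_t)<s$, which is absurd. If $s<t$, choose $c\in E_t$ with $d(z,c)=s$. Then $b\ne c$ and $d(b,c)\le2s$, whereas Lemma~\ref{sparse} gives $d(b,c)\ge3s$.
\end{proof}

We now construct a small set such that every point not too close to it has many good scales. Let $\ell\ge1$ be an integer, $\sigma=2^{-2\ell}$ and $L=4\Lambda^2$. For a finite set $F\subseteq Z$, define
\[
F^+=F\cup\bigcup_{n:\ \sigma/(2L)\le2^{-n}\le t_0}\big\{c\in V_n\cup E_{2^{-n}}\ \big|\ d(c,F)\le(2L+1)2^{-n}\big\}.
\]
The doubling property gives $|F^+|\le C\ell|F|$. Let $F_0$ be a finite $t_0$-dense set, and put $F_{k+1}=F_k^+$ and $\delta_k=d(\cdot,F_k)$. The functions $\delta_k$ are $1$-Lipschitz and non-increasing in $k$.

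\begin{Lem}\label{scales}
If $\delta_{2K}(z)\ge\sigma$, then for each $k<2K$ there is a scale $s_k(z)$ which is good at $z$ and satisfies
\[
\delta_{k+1}(z)\le s_k(z)\le\delta_k(z)/L.
\]
\end{Lem}

\begin{proof}
We have $\sigma\le\delta_k(z)\le t_0$. Choose $t=2^{-n}$ with $\delta_k(z)/(2L)<t\le\delta_k(z)/L$, and put $s=\min\{t,d(z,E_t)\}$. Some $c\in V_n\cup E_t$ satisfies $d(z,c)\le s$. Then $d(c,F_k)\le(2L+1)t$, so $c\in F_{k+1}$. Therefore $0<\delta_{k+1}(z)\le s$, and $s$ is good by Lemma~\ref{goodscale}.
\end{proof}

\begin{Lem}\label{block}
Let $p,p'\in F_0\cap Z_q$ be distinct. Let $\B$ be a finite family of non-empty subsets of $Z$ such that
\begin{equation}\label{eqsmall}
\delta_{2K}(z)\ge\sigma\quad\text{and}\quad\diam B<\delta_{2K}(z)\qquad\text{for all }z\in B\in\B.
\end{equation}
If every path in $Z$ from $p$ to $p'$ meets a member of $\B$, then $|\B|\ge\binom Kq$.
\end{Lem}

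\begin{proof}
Say that a family \emph{blocks} $Z_i$ if every path in $Z_i$ from $p$ to $p'$ meets one of its members. Choose successively $\B\supseteq\B_0\supseteq\cdots\supseteq\B_q$, where $\B_i$ is minimal under inclusion among the families that block $Z_i$. Let $U_k(z)$ be the open ball of radius $\delta_{2k}(z)$ about $z$.

\smallskip\noindent
{\bf Claim.} If $B\in\B_i$, $z\in B\cap Z_i$ and $0\le k\le K$, then $U_k(z)$ contains at least $\binom{K-k}i$ members of $\B$.

\smallskip\noindent
Proof of Claim. For $i=0$, the ball contains $B$ by \eqref{eqsmall}. Assume the claim for $i$, and let $B\in\B_{i+1}$ and $z\in B\cap Z_{i+1}$. Since $B\in\B_i$ and $\B_i$ is minimal, there is a path $\gamma$ in $Z_i$ from $p$ to $p'$ which meets $B$ and no other member of $\B_i$.

Fix $j$ with $k\le j<K$, and put $s=s_{2j}(z)$. Lemma~\ref{scales} gives
\[
\diam B<\delta_{2j+2}(z)\le s/L<s/\Lambda,\qquad s<\delta_0(z)\le d(z,\{p,p'\}).
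\]
So $\gamma$ has a first and a last point at distance $s$ from $z$. Replace the part between them by a path in $Z_i\cap\{s/\Lambda\le d(\cdot,z)\le\Lambda s\}$. The new path avoids $B$. As $\B_i$ blocks $Z_i$, the inserted part meets some $B'\in\B_i$, say at $z'\in Z_i$. By Lemma~\ref{scales} at $z'$,
\[
\delta_{2j+2}(z')\le\frac{\delta_{2j+1}(z')}L\le\frac{\delta_{2j+1}(z)+\Lambda s}L\le\frac s{2\Lambda}.
\]
Hence $U_{j+1}(z')$ lies in the annulus
\[
\mathcal A_j=\{x\mid s/(2\Lambda)<d(x,z)<2\Lambda s\}.
\]
By the induction hypothesis, $\mathcal A_j$ contains at least $\binom{K-j-1}i$ members of $\B$.

The annuli $\mathcal A_j$ lie in $U_k(z)$, since $2\Lambda s_{2j}(z)<\delta_{2j}(z)$. They are pairwise disjoint, since $s_{2j+2}(z)\le s_{2j}(z)/L^2$. Now $\sum_{j=k}^{K-1}\binom{K-j-1}i=\binom{K-k}{i+1}$ proves the claim.

\smallskip
Since $Z_q$ is path-connected, some member of $\B_q$ meets $Z_q$. Apply the claim with $i=q$ and $k=0$.
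\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
As $Z_q$ is a non-degenerate continuum, there is an integer $\ell$ with $m\le\ell\le Cm$ such that $Z_q$ contains a $2^{1-\ell}$-separated set $P$ of $3m$ points. Let $F_0$ be the union of $P$ and a fixed finite $t_0$-dense set, and write $\delta=\delta_{2K}$. Let $A$ be the subgraph of $X$ induced on
\[
\{(x,n)\mid n\le2\ell,\ \delta(x)\le2^{R+5-n}\}.
\]
By the doubling property,
\[
|A|\le(2\ell+1)|F_{2K}|\,C^R\le(Cm)^{2K+2}C^R.
\]
For $p\in P$, the vertices $v(p,n)$ with $\ell\le n\le2\ell$ form a path $I_p$ in $A$. These paths are pairwise disjoint. Let $\mu$ give mass one to each vertex $v(p,2\ell)$. We show that no set $S\subseteq A$ with $|S|\le m$ is a $\mu$-cut.

Choose a level $\ell'\in[\ell,2\ell]$ which contains no vertex of $S$. Let $\nu(z)$ be the least integer with $2^{-\nu(z)}\le\delta(z)/8$, where $\nu=\infty$ on $F_{2K}$. For $1\le j\le R$, define
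\[
v_j(z)=v\big(z,\min\{\ell',\nu(z)+j\}\big).
\]
Since $\delta(z)\le2^{4-\nu(z)}$, the map $v_j$ takes values in $A$. Every $z$ has a neighbourhood on which $v_j$ is equal or adjacent to $v_j(z)$. So $v_j$ maps connected subsets of $Z$ to connected subsets of $A$.

Suppose that $w=v_j(z)\in S$. The level $n$ of $w$ is not $\ell'$, so $n=\nu(z)+j<2\ell$. Hence
\begin{equation}\label{eqlevel}
\delta(z)\ge16\cdot2^{-n}.
\end{equation}
If also $w=v_{j'}(z')$, then $d(z,z')<2^{1-n}\le\delta(z)/8$. Thus $|\nu(z)-\nu(z')|\le1$ and $|j-j'|\le1$. So a vertex of $S$ is in the image of at most two of the maps $v_j$. Fix $j$ such that $v_j(Z)$ contains at most $2m/R$ vertices of $S$.

Let $\B$ be the family of non-empty fibres $v_j^{-1}(w)$ with $w\in S$. It satisfies \eqref{eqsmall} by \eqref{eqlevel}, and $|\B|\le2m/R<\binom Kq$. By Lemma~\ref{block}, any two points $p,p'\in P$ are joined by a path which avoids all members of $\B$. Its image under $v_j$ connects $v(p,\ell')$ to $v(p',\ell')$ in $A-S$.

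At least $2m$ of the paths $I_p$ avoid $S$, and we have just shown that they all lie in one component of $A-S$. This component has mass at least $2m$ out of $3m$. Hence $\cut^*(A)>m$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{logcor}}\label{PMT}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the upper bounds by induction on $h<\infty$. The case $h=0$ follows from (P1) and (P2). For $h\ge1$, Theorem~\ref{upper}-(1) reduces the problem to one-ended groups. Fuchsian groups are covered by (P2). For any other one-ended group, the cores have height at most $h-1$, and Theorem~\ref{upper}-(2) applies to the tree described after Definition~\ref{core}.

For the lower bounds, (P1) and (P3) allow us to replace $\sep_G$ by $\sep^*_X$, where $X$ is associated with a chain in $G$. Let $1\le h<\infty$, and take a chain with $q=h-1$. For a large integer $R$, put
\[
K=\Big\lfloor\frac R{\log R}\Big\rfloor,\qquad m=\Big\lfloor\frac R3\binom Kq\Big\rfloor\asymp\frac{R^h}{(\log R)^{h-1}}.
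\]
Then $(Cm)^{2K+2}C^R\le e^{C'R}$. Theorem~\ref{lower} with $R=\lfloor(\log r)/C'\rfloor$ gives the lower bound in (2).

Let $h=\infty$, and let $H$ be the subgroup given by Lemma~\ref{stuck}. Every constant sequence $(H,\ldots,H)$ is a chain in $H$. For large $K$, take $q=\lfloor K/2\rfloor$, $R=1$ and $m=\lfloor2^{K/2}\rfloor$. Then $2m<2^K/(K+1)\le\binom Kq$. So Theorem~\ref{lower} gives $\sep^*_X(e^{C'K^2})>m$ with $C'$ independent of $K$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{logcor}]
The condition in (1) says that $h(G)\le1$, so (1) follows from Theorem~\ref{main}.

If $G$ has the form described in (2), then van Kampen's theorem gives a splitting as in Theorem~\ref{upper}-(2) with free groups at the vertices of $T^0$. Hence $\sep_G(r)\lesssim\log r$.

Conversely, let $G$ be torsion-free with $h(G)\le1$. A Fuchsian factor is a closed surface group. It has the required form, as one sees by cutting along a non-separating simple closed curve. In any other one-ended factor, the cores are free. The hanging vertex groups are fundamental groups of compact surfaces, and their edge groups are the boundary subgroups. So the associated graph of spaces has the required form. Finally, $G$ is a free product of these factors and a free group, and it suffices to add edges to the graph.
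\end{proof}

\section{Separation of hyperbolic groups II: locally symmetric cells}\label{TWO}

In this section and the next, $n\ge4$ and $\kappa=n-2$.

\begin{Def}\label{Wn}
The group $W_n$ is generated by involutions $s_i$ for $1\le i\le n$ and $t_{ij}$ for $1\le i<j\le n$. The only other relations say that $t_{ij}$ commutes with $s_i$ and $s_j$. Let $X$ be its Cayley graph, with one edge for each pair $\{g,gs\}$, where $s$ is a generator.

A \emph{cell} is a left coset of $\langle s_1,\ldots,s_n\rangle$. It spans an $n$-regular tree whose edges have colours $1,\ldots,n$. A \emph{line} is a left coset $\lambda$ of some $\langle s_i,s_j\rangle$, that is, a two-coloured geodesic in a cell. For $x\in\lambda$ put $x^*=xt_{ij}$. The edges $xx^*$ are the \emph{rungs} of $\lambda$. They join $\lambda$ to a line $\lambda^*$ in another cell, the \emph{mirror cell}. The squares between $\lambda$ and $\lambda^*$ form their common \emph{strip}. Deleting the rungs of $\lambda$ splits $X$ into two parts, and $Y_\lambda$ is the part containing $\lambda^*$.
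\end{Def}

The defining graph has girth six and no separating vertex or closed edge, so $W_n$ is hyperbolic and one-ended \cite{Dav}. The cells and strips are arranged in a tree. The reflection $xt_{ij}x^{-1}$ exchanges the two cells along a strip; this is the analogue of the local symmetry in \cite{KO}. Each edge of a cell lies on $\kappa+1$ lines, and two distinct lines share at most one edge.

\begin{Th}\label{exact}
For $n\ge4$,
\[
\sep_{W_n}(r)\simeq\sqrt{\log r}\,\exp\sqrt{2\log(n-2)\log r}.
\]
In particular, $h(W_n)=\infty$, and there is no regular map $W_n\to W_{n'}$ when $n>n'\ge4$.
\end{Th}

A compact connected metric space $Z$ has the property WS \cite{CP} if there are finite sets $P_k\subseteq Z$ such that the supremum of the diameters of the components of $Z\setminus P_k$ tends to $0$.

\begin{Prop}\label{WS}
The boundary $\partial W_n$ has the property WS.
\end{Prop}

\begin{proof}
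Let $P_k$ be the set of endpoints of the lines which meet the ball of radius $k$ about $1$. Suppose that a geodesic between $\xi,\eta\notin P_k$ contains an edge $e$ of this ball. It suffices to show that $P_k$ separates $\xi$ from $\eta$.

A geodesic contains at most one rung of any given line. If our geodesic contains a rung of a line $\lambda$ which meets the ball, put $U=Y_\lambda$. Otherwise $e$ is an edge of a cell. In that case let $U$ be the union of one side $b$ of $e$ in this cell and of all $Y_\lambda$ with $\lambda\subseteq b$.

In both cases, the geodesic passes between $U$ and its complement exactly once. The edges leaving $U$ stay within bounded distance of lines that meet the ball. So the limit sets of $U$ and of its complement are closed sets which cover $\partial W_n$ and meet only in $P_k$. One contains $\xi$ and the other contains $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{PRF}

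Put $N_J=\kappa^{J(J+1)/2}$. We prove that, for all integers $J\ge2$,
\begin{equation}\label{eqboth}
\sep_X(N_J/C)\le CJ\kappa^J\qquad\text{and}\qquad\sep^*_X(C^JN_J)\ge J\kappa^J/C,
\end{equation}
where $C$ depends only on $n$. The theorem follows from (P3) on taking $J=\sqrt{2\log_\kappa r}+O(1)$, because $\kappa^{\sqrt{2\log_\kappa r}}=\exp\sqrt{2\log\kappa\log r}$.

\subsection*{The upper bound}

Define $\pi_\lambda:Y_\lambda\to\lambda$ recursively. On the mirror cell, it is the nearest point projection to $\lambda^*$ followed by $x^*\mapsto x$. For a line $\lambda'\ne\lambda^*$ of that cell, it is $\pi_\lambda\circ\pi_{\lambda'}$ on $Y_{\lambda'}$.

\begin{Lem}\label{slide}
Let $A$ be a finite subgraph of $X$, let $J\ge0$, and let $\lambda^+$ be a half-line of a line $\lambda$. Suppose that fewer than $N_J$ edges of $A$ meet $Y_\lambda$. Then there is a set $U(\lambda,\lambda^+)\subseteq\pi_\lambda^{-1}(\lambda^+)$ such that at most $J\kappa^J$ of these edges have exactly one endpoint in $\lambda^+\cup U(\lambda,\lambda^+)$.
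\end{Lem}

\begin{proof}
For $J=0$ take the empty set. Let $J\ge1$. Consider $\kappa^J$ consecutive edges of $\lambda^*$, starting with the one that enters the mirror image of $\lambda^+$ and continuing inside that image. For each such edge $e$, count the edges of $A$ which meet $Y_{\lambda'}$ for one of the $\kappa$ lines $\lambda'\ne\lambda^*$ through $e$. No edge is counted twice. So for some $e$ the count is less than $N_J/\kappa^J=N_{J-1}$.

Let $b$ be the side of $e$ in the mirror cell which projects into $\lambda^+$. Using the induction hypothesis, put
\begin{equation}\label{eqU}
U(\lambda,\lambda^+)=b\cup\bigcup_{\lambda'\subseteq b}Y_{\lambda'}\cup\bigcup_{\lambda'\ni e,\ \lambda'\ne\lambda^*}U(\lambda',\lambda'\cap b).
\end{equation}
This set projects into $\lambda^+$. The edges to be counted are $e$, at most $\kappa^J-1$ rungs of $\lambda$, and at most $\kappa\cdot(J-1)\kappa^{J-1}$ others.
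\end{proof}

Let $A$ have fewer than $N_J$ edges. By (P4), there is a cell $P$ such that $|A\cap Y_\lambda|\le|A|/2$ for each of its lines. The maps $\pi_\lambda$ and the identity combine to give $\pi:X\to P$. Let $x$ be a centroid of the image under $\pi$ of the counting measure on $A$.

For each of the $n$ components $b$ of $P-x$, let $e$ be the edge from $x$ to $b$. Define $U_b$ by the right-hand side of \eqref{eqU}, now using all $\kappa+1$ lines through $e$. Then $\pi(U_b)\subseteq b$, so $|A\cap U_b|\le|A|/2$. At most $1+(\kappa+1)J\kappa^J$ edges of $A$ leave $U_b$.

Delete $x$ and the endpoints of all these edges. Each remaining component lies in some $U_b$, or in a single $Y_\lambda$ with $x\in\lambda$. This proves the first inequality in \eqref{eqboth}.

\subsection*{The lower bound}

We build a random surface by copying one construction from cell to mirror cell. Its level curves provide the required paths.

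\smallskip\noindent
{\bf Step 1: Selecting lines in one cell.}
Suppose that we are given a cell, a line $\lambda_0$ in it, a root $o\in\lambda_0$ and an integer $g_0\ge0$. Orient the edges away from $o$, and name the lines through a vertex by their pairs of colours. Moving outwards, we select lines and give each of them a \emph{generation}.
\begin{itemize}
\item[(R0)] Select $\lambda_0=\{i,k\}$, with generation $g_0$. Choose one of the $\kappa$ other colours $j$ uniformly at random. Select the lines $\{i,j\}$ and $\{j,k\}$ through $o$, with generation $g_0+1$.
\end{itemize}
Let $x\ne o$ be a vertex whose incoming edge has colour $k$. If no selected line contains this edge, select nothing at $x$. Otherwise the edge lies on exactly two selected lines $\{k,i\}$ and $\{k,j\}$. Let $g$ be the smaller of their generations, and give generation $g+1$ to the lines selected at $x$ by the following rules.
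\begin{itemize}
\item[(R1)] If the two generations differ, select $\{i,j\}$.
\item[(R2)] If they agree, choose uniformly among $\kappa$ options. One option is to select $\{i,j\}$. The others are to select $\{i,l\}$ and $\{l,j\}$, for a colour $l\notin\{i,j,k\}$.
\end{itemize}
These rules ensure that every edge lies on zero or two selected lines. In the second case, call the edge \emph{used}.

Every edge $e$ has a non-random generation $g(e)$, is used with probability $\kappa^{g_0-g(e)}$, and has one of two non-random types.
\begin{itemize}
\item[(I)] When used, $e$ lies on a fixed line of generation $g(e)$ and on a line of generation $g(e)+1$. The latter is uniformly distributed among the $\kappa$ other lines through $e$.
\item[(II)] When used, $e$ lies on two fixed lines, both of generation $g(e)$.
\end{itemize}
This follows by induction from the rules, which give the following transitions. At $o$, the two edges on $\lambda_0$ have type I and generation $g_0$. After an edge of type I, the next edge on its fixed line has type I and the same generation. After an edge of type II, the next edges on its two fixed lines have type I and the same generation. In each case, all other outgoing edges have type II and generation larger by one.

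Consequently, a line $\lambda$ which can be selected has a non-random generation $g(\lambda)$, and is selected with probability $\kappa^{g_0-g(\lambda)}$. Call the vertex of $\lambda$ nearest to $o$ its \emph{top}. The edges of $\lambda$ have generation $g(\lambda)$, except that those at the top may have generation $g(\lambda)-1$.

\smallskip\noindent
{\bf Step 2: Mirror copies.}
Fix a line $\alpha=(\alpha(y))_{y\in\mathbb Z}$ and an integer $c$. Run Step 1 in the mirror cell of $\alpha$ with the data $(\alpha^*,\alpha(c)^*,0)$. Whenever a line $\lambda\ne\lambda_0$ with top $x$ is selected in a cell, run an independent copy in its mirror cell with the data $(\lambda^*,x^*,g(\lambda))$.

Let $\Sigma$ be the set of all squares in the strips of selected lines. Give the strip and the rungs of $\lambda$ the generation $g(\lambda)$. Each edge of $\alpha$ lies in exactly one square of $\Sigma$. Any other edge $e$ which can occur lies in two squares of $\Sigma$ with probability $\kappa^{-g(e)}$, and otherwise in none. These squares have generation $g(e)$ or $g(e)+1$.

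\smallskip\noindent
{\bf Step 3: A weighted distance.}
Let $\mathcal Y$ be the non-random tree formed by all cells that can be reached in Step 2 and the rungs $xx^*$ through which they are reached from one another. Give an edge $e$ the length $\kappa^{g(e)}$, and let $\phi$ be the distance in $\mathcal Y$ from $\alpha(c)^*$. Put $m=J\kappa^J$. We claim that
\begin{equation}\label{eqcount}
|\{\phi\le m\}|\le C^JN_J.
\end{equation}
Along a path in $\mathcal Y$ from $\alpha(c)^*$, the generation never decreases and increases by at most one at a time. By Step 1, after its first two edges, a stretch of constant generation is forced to follow one line. So the path is determined by the numbers $y_0,\ldots,y_g$ of its edges in each generation, together with a bounded number of choices per generation.

If $\phi=\sum_jy_j\kappa^j\le m$, then $g\le2J$. Weight a sequence $(y_0,\ldots,y_{2J})$ by $\exp(-\kappa^{-J}\sum_jy_j\kappa^j)$. This shows that the number of sequences with $\sum_jy_j\kappa^j\le m$ is at most
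\[
e^J\prod_{j=0}^{2J}\big(1-e^{-\kappa^{j-J}}\big)^{-1}\le e^J\,2^{2J+1}\prod_{j=0}^J\kappa^{J-j},
\]
which proves \eqref{eqcount}.

\smallskip\noindent
{\bf Step 4: Level curves.}
For a square $Q\in\Sigma$, let $\phi(Q)$ be the larger value of $\phi$ at its two corners in the cell farther from $\alpha$. Suppose that $\lambda\neq\lambda_0$ has generation $g$ and top $x$, and that $y\in\lambda$ is $k$ edges away from $x$. Then
\[
\phi(y^*)=\phi(x)+(k+1)\kappa^g,\qquad\phi(x)+(k-1)\kappa^g\le\phi(y)\le\phi(x)+k\kappa^g.
\]
So for a square $Q$ of generation $g$, the value of $\phi$ at every corner not on $\alpha$ is within $3\kappa^g$ of $\phi(Q)$. Hence the values of $\phi$ on the two squares of $\Sigma$ at an edge $e$ differ by at most $6\kappa^{g(e)+1}$.

For $1\le k\le m$, let $\Omega_k=\{Q\in\Sigma\mid\phi(Q)\le k\}$. This is a finite set, and its boundary modulo $2$ is a cycle. The edges of this cycle on $\alpha$ form exactly the segment from $\alpha(c-k)$ to $\alpha(c+k)$. The remaining edges therefore contain a path $\gamma_{c,k}$ between these two vertices. By the previous paragraph and Step 2, every edge $e$ satisfies
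\begin{equation}\label{eqcong}
\sum_{k=1}^m\mathbb P(e\in\gamma_{c,k})\le\kappa^{-g(e)}\cdot6\kappa^{g(e)+1}=6\kappa,
\end{equation}
the sum being zero if $e$ cannot occur. By \eqref{eqcount}, all these paths lie in a non-random subgraph $A_c$ with $|A_c|\le C^JN_J$.

\smallskip\noindent
{\bf Step 5: Conclusion.}
Let $A=\bigcup_{c=1}^{2m}A_c$, so that $|A|\le C^JN_J$ for a larger $C$. Let $\mu$ give mass one to each vertex $\alpha(2y)$ with $1\le y\le m$. For $y<y'$, the path $\gamma_{y+y',\,y'-y}$ joins $\alpha(2y)$ to $\alpha(2y')$ in $A$. By \eqref{eqcong}, the expected number of these paths through any given vertex is at most $Cm$.

Let $S$ be a $\mu$-cut of $A$. Each component of $A-S$ contains at most $m/2$ of the marked vertices. So at least $\binom m2-\frac m2(\frac m2-1)=m^2/4$ pairs of marked vertices do not lie in a common component, and $S$ meets the path of each such pair. Taking expectations gives $Cm|S|\ge m^2/4$. This proves the second inequality in \eqref{eqboth}, and with it Theorem~\ref{exact}.\qed

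\section{List of definitions and notations}

\noindent{\bf Definitions}\\
cell, line, rung, strip, mirror cell: Definition~\ref{Wn}\\
chain, height: Definition~\ref{height}\\
core: Definition~\ref{core}\\
good scale, special point: Definition~\ref{special}\\
hanging vertex: Definition~\ref{hanging}\\
$\mu$-cut: Definition~\ref{sepdef}\\
WS: before Proposition~\ref{WS}

\smallskip\noindent{\bf Notations}\\
$\cut$, $\cut^*$, $\sep$, $\sep^*$: Definition~\ref{sepdef}\\
$E_t$: before Lemma~\ref{goodscale}\\
$F_k$, $\delta_k$, $s_k(z)$: Lemma~\ref{scales} and the preceding paragraph\\
$h(G)$: Definition~\ref{height}\\
$W_n$, $Y_\lambda$, $\lambda^*$: Definition~\ref{Wn}\\
$\tau(c)$: Definition~\ref{special}

\end{document}
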